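# Universal attractors near a wave bifurcation in delayed reaction-diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting Hopf modes are expected to produce strange attractors in reaction-diffusion systems with delay, but for concrete models the evidence is usually numerical. In this paper, a system with constant coefficients and Neumann boundary condition is considered on a rectangle, near a Hopf instability with nonzero wave number. Under explicit open conditions on its terms up to third order, we prove that every smooth flow on a closed manifold appears on an attracting invariant manifold, up to a torus of phases and an arbitrarily small error. Only three real numbers are varied: the two side lengths and the bifurcation parameter. In particular, chaotic attractors with arbitrarily many expanding directions exist arbitrarily close to the onset of oscillation. The conditions are verified analytically for a stage-structured epidemic model and a delayed predator-prey model.

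## I. Introduction

At a double Hopf bifurcation, two oscillatory modes become critical together. Du, Niu, Guo and Wei [1] derived the third order normal form of this bifurcation for delayed reaction-diffusion systems on an interval, and reduced it to the twelve unfoldings in [2]. They found coexisting oscillations in an epidemic model. In a predator-prey model they observed a strange attractor numerically, and attributed it to the Ruelle–Takens–Newhouse scenario [3,4]. That scenario, however, gives chaos after a suitable perturbation of the equations. It does not say whether a given model has a chaotic attractor, or how complicated its attractors can be.

Several related results are known. Li [5] and Li and Yu [6] proved the persistence of quasi-periodic tori near double Hopf points. Chaotic invariant sets were obtained from nilpotent singularities in diffusively coupled cells [7,8] and in front dynamics [9], and Turaev and Zelik [10] proved space-time chaos in perturbed Ginzburg–Landau equations. In two space dimensions, chaos caused by competing modes of many orientations has been conjectured and studied numerically [11,12].

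Arbitrary dynamics can be obtained by the method of realization of vector fields, introduced by Poláčik [13] and developed in [14–17]. These constructions adjust a nonlinearity, a spatial coefficient, a source or the shape of a domain. In [18] the adjustable function is the initial value of a non-diffusing field, and Cotler and Rubinfien [19] designed a reaction law which simulates Turing machines. Thus one has either a free function or a specially built equation. To our knowledge, no such theorem is available for a given homogeneous reaction-diffusion model in which only finitely many constants may change.

In this paper we prove one. Consider

$$\partial_tu=D(\mu)\Delta u+\mathcal F\big(\mu,u(t),u(t-\tau_1),\dots,u(t-\tau_s)\big),\qquad x\in(0,l_1\pi)\times(0,l_2\pi),\tag{1}$$

with homogeneous Neumann boundary condition. Here $u\in\mathbb R^n$, $\mu\in\mathbb R$, $D$ is positive and diagonal, and $\mathcal F$ is real analytic with $\mathcal F(\mu,0,\dots,0)=0$. The matrix $D$ and the delays $\tau_i\in[0,\bar\tau]$ may depend smoothly on $\mu$. Systems without delay are included. We suppose that the equilibrium first loses stability through oscillations with nonzero wave number, which is called a wave bifurcation.

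Let $Y$ be any smooth vector field on a closed manifold $M$. Theorem 1 gives an open set of $(l_1,l_2,\mu)$ for which (1) has an **attracting** invariant manifold $M\times\mathbb T$, where $\mathbb T$ is a torus. The flow on it is arbitrarily close to the product of $Y$ and a linear flow.

The proof has three parts.

1. By Kronecker's theorem, the single length $l_2$ controls the growth rates of arbitrarily many Hopf modes independently.
2. Two of these modes are placed in $1{:}1$ resonance. Near a fold of their phase-locked state, they induce an adjustable nonreciprocal interaction among the other modes.
3. The resulting Lotka–Volterra systems, whose matrices are diagonal plus rank one, contain every dynamics.

As examples we take the two models of [1]. For the epidemic model, the theorem applies whenever the basic reproduction ratio is at least $3$ and the ratio of two diffusion rates lies in a suitable interval. For the predator-prey model, it applies to an open set of coefficients.

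Section II gives the hypotheses and decomposes the phase space. Section III reduces (1) to a normal form with many modes. Section IV analyzes its unfoldings and arrives at the main theorem. Sections V and VI treat the examples, and Section VII contains some remarks.

## II. Critical Modes and Decomposition of the Phase Space

### A. Critical modes and cubic coefficients

Put $u^t(\theta)=u(t+\theta)$, and write the reaction term as $L(\mu)u^t+F(\mu,u^t)$ with $L$ linear and $F$ of higher order. For a wave vector $k$ with $|k|^2=\kappa$, the characteristic matrix is

$$\Theta(\lambda,\kappa,\mu)=\lambda I+\kappa D(\mu)-L(\mu)(e^{\lambda\cdot}I).$$

We omit $\mu$ when it is zero, and assume the following.

**(H1)** For $\kappa\ge0$, all roots of $\det\Theta(\lambda,\kappa)=0$ have negative real part, except for a simple pair $\pm i\omega$, $\omega>0$, at one value $\kappa_c>0$.

**(H2)** The root $\lambda(\kappa,\mu)$ through $i\omega$ satisfies $\operatorname{Re}\lambda_{\kappa\kappa}<0$, $\operatorname{Im}\lambda_\kappa\ne0$ and $\operatorname{Re}\lambda_\mu\ne0$ at $(\kappa_c,0)$.

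Note that $\operatorname{Re}\lambda_\kappa=0$ there. Let $\phi(\theta)=e^{i\omega\theta}\phi(0)$ be the critical eigenfunction, and let $\psi$ be the left null vector with $\psi\Theta_\lambda\phi(0)=1$. With $F_j$ the $j$th derivative of $F(0,\cdot)$ at zero, define

$$\begin{aligned}
T_0(\kappa)&=\psi F_2\big(\phi,\ \Theta(0,\kappa)^{-1}F_2(\phi,\bar\phi)\big),\\
T_2(\kappa)&=\psi F_2\big(\bar\phi,\ e^{2i\omega\cdot}\Theta(2i\omega,\kappa)^{-1}F_2(\phi,\phi)\big),\qquad T_3=\psi F_3(\phi,\phi,\bar\phi).
\end{aligned}$$

For an angle $p$, put $\kappa_\pm=2\kappa_c(1\pm\cos p)$ and

$$T_c(p)=T_3+T_2(\kappa_+)+T_0(\kappa_-)+T_0(0),\qquad T_e(p)=T_3+T_2(0)+T_0(\kappa_+)+T_0(\kappa_-).$$

The coefficients of the normal form will be

$$\begin{aligned}
A(p,q)&=\tfrac14\big[T_c(p-q)+T_c(p+q)+T_c(\pi-p+q)+T_c(\pi-p-q)\big],\\
B(p,q)&=\tfrac14\big[T_e(p-q)+T_e(p+q)\big],\qquad \beta(p)=\tfrac18T_c(0)-\tfrac14T_e(2p).
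\end{aligned}\tag{2}$$

We write $a=\operatorname{Re}A$ and $b=\operatorname{Re}\beta$. The nonlinear hypotheses are as follows.

**(H3)** $\operatorname{Re}(T_0+T_2)(2\kappa_c)\ne0$.

**(H4)** There is $p\in[0,\pi/2]$ with $a(p,p)<0<b(p)$ and with the following property. Put $\beta=\beta(p)$, $b=b(p)$, $B=B(p,p)$, $P=Be^{i\chi}$, $Q=Be^{-i\chi}$ and

$$W(\chi)=|B|^2\operatorname{Re}P-b\operatorname{Re}(\bar\beta Q)-\operatorname{Im}Q\,\operatorname{Im}(\bar\beta P).$$

Then $W$ takes both signs on the arc $\operatorname{Re}Q>0$, and the trigonometric polynomials $W(\chi)$ and $W(-\chi)$ have no common complex zero.

All four hypotheses survive small changes of the system, after a shift of $\mu$. Theorem 2 gives a simple sufficient condition for them.

### B. Decomposition of the phase space

Extend $u$ evenly in both space variables, and write $u^t=\sum_ku_ke^{ik\cdot x}$ with $k\in(\mathbb Z/l_1)\times(\mathbb Z/l_2)$. We use the norm $\sum_k\|u_k\|_{C[-\bar\tau,0]}$. Products are convolutions, so $F$ is analytic in this norm, with bounds independent of $l_1,l_2$. By parabolic smoothing, a compact invariant set which attracts a neighborhood in this norm also attracts a neighborhood in the supremum norm.

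Fix a small $\delta_0>0$. For $k$ in the annulus $\big||k|^2-\kappa_c\big|\le\delta_0$, let $\lambda_k=\lambda(|k|^2,\mu)$ have eigenfunction $\phi_k$, normalized continuously from $\phi$. Put $\Phi z=\sum_k(z_k\phi_k+\bar z_k\bar\phi_k)e^{ik\cdot x}$, with $z_k$ even in both components of $k$.

On the spectral complement of these modes, the semigroup and the fundamental solution are bounded by $Ce^{-ct}$, uniformly in $\kappa$ and small $\mu$. For bounded $\kappa$ this follows from (H1), compactness and the theory of retarded equations [20]. For large $\kappa$, the term $-\kappa D$ dominates $L$. Summing over $k$ gives the same bound in our norm.

As in [21], let $\mathcal A$ be the extended generator, and let $X_0$ equal $I$ at $\theta=0$ and zero elsewhere. On the mode $k$ we have $(\lambda-\mathcal A)e^{\lambda\cdot}v=X_0\Theta(\lambda,|k|^2,\mu)v$.

Each quadratic monomial of $F(\mu,\Phi z)$ has a wave vector $k$ and an exponent $\lambda$, the sum of two of the numbers $\lambda_{k'},\bar\lambda_{k'}$. This exponent is close to $0$ or $\pm2i\omega$, where $\Theta^{-1}$ is uniformly bounded by (H1). Multiply each monomial by $e^{\lambda\cdot}\Theta(\lambda,|k|^2,\mu)^{-1}$, and call the sum $H(z)$. The substitution $u^t=\Phi z+H(z)+w$, with $w$ in the spectral complement, removes all terms quadratic in $z$:

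$$\begin{aligned}
\dot z&=\operatorname{diag}(\lambda_k)z+C(z)+O(|z|^4+|z||w|+|w|^2),\\
\dot w&=\mathcal Aw+O(|z|^3+|z||w|+|w|^2).
\end{aligned}\tag{3}$$

The second equation is understood through the variation of constants formula. The change of variables and the remainders are analytic, with bounds independent of $l_1,l_2$.

The cubic term $C$ is the projection of $\frac16F_3(\Phi z,\Phi z,\Phi z)+F_2(\Phi z,H(z))$, with derivatives now taken at $\mu$. Write its part of type $zz\bar z$ as a symmetric sum over ordered triples with $k_1+k_2-k_3=k$. As $\mu\to0$ and the four vectors approach the critical circle, the coefficient of $z_{k_1}z_{k_2}\bar z_{k_3}$ is

$$\tfrac12\big[T_3+T_2(|k_1+k_2|^2)+T_0(|k_1-k_3|^2)+T_0(|k_2-k_3|^2)\big]+o(1).\tag{4}$$

## III. Center Manifold Reduction with Many Modes

### A. A persistence lemma

From now on fix $M$, $Y$, an integer $r\ge2$ and $\eta>0$. A compact invariant manifold is called $r$-normally attracting if it is $r$-normally hyperbolic with no unstable normal direction. We use the following theorem [22,23]. Such a manifold of a $C^r$ diffeomorphism has a neighborhood in which the maximal invariant set of every $C^r$-close diffeomorphism is a $C^r$-close, $r$-normally attracting manifold.

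Call a system $X$ **good** if it has a compact, $r$-normally attracting $C^r$ manifold $\mathcal N$ with the following property. There are a flat torus $\mathbb T$ and a $C^r$ map $\Pi$ from a neighborhood of $\mathcal N$ to $M\times\mathbb T$, which is a diffeomorphism on $\mathcal N$, such that

$$\|c\,\Pi_*(X|_{\mathcal N})-(Y,\varpi)\|_{C^{r-1}}<\eta$$

for some $c>0$ and some constant vector $\varpi$.

Suppose that a torus $\Gamma$ acts isometrically and commutes with $X$. We say that $X$ is **$\Gamma$-good** if, in addition, $\mathcal N$ is $\Gamma$-invariant and $\Pi$ takes the action to translations of $\mathbb T$. Goodness is unaffected by changes of coordinates and by multiplication of $X$ by a positive constant. In finite dimensions it is $C^r$-open.

**Lemma 1.** (a) *If $\dot x=X(x)$ is good, then every smooth extension $\dot x=X(x)$, $\dot\theta=\omega(x)$, $\theta\in\mathbb T^m$, is $\mathbb T^m$-good.*

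(b) *Let $X$ be $\Gamma$-good for an orthogonal action on $\mathbb R^d$, possibly trivial, and let $K$ be a compact invariant neighborhood of $\mathcal N$ for this action. There is $\delta>0$, and for each $C$ there is $\delta'>0$, such that*

$$\dot x=\Xi x+\tilde X(x,y),\qquad \dot y_i=\mathcal A_iy_i+Z_i(x,y),\quad i=1,2,$$

*is good whenever $\Xi$ belongs to the Lie algebra of $\Gamma$ and, on $K\times\{|y|\le1\}$,*

$$\|\tilde X(\cdot,0)-X\|_{C^r}\le\delta,\quad \|\tilde X\|_{C^{r+1}}\le C,\quad \|e^{t\mathcal A_i}\|\le Ce^{-\Lambda_it},\quad 1+\|Z_i\|_{C^{r+1}}\le\delta'\Lambda_i .$$

*The $y_i$ may lie in arbitrary Banach spaces, and no bound on $\Xi$ is required. For retarded equations the decay bound is also imposed on the fundamental solution. If the whole system is equivariant, it is $\Gamma$-good.*

*Proof.* (a) The new tangent directions have zero exponents, so $\mathcal N\times\mathbb T^m$ is $r$-normally attracting. Use the map $(\Pi(x),s\theta)$, with $s\theta\in\mathbb R^m/2\pi s\mathbb Z^m$. The new component of the error is $O(s)$, and we take $s$ small.

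(b) Cut off $\tilde X$ and $Z_i$ in $x$, leaving them unchanged near $\mathcal N$. For $t\le0$ consider the Lyapunov–Perron equations

$$x(t)=e^{t\Xi}x_0+\int_0^te^{(t-s)\Xi}\tilde X\,ds,\qquad y_i(t)=\int_{-\infty}^te^{(t-s)\mathcal A_i}Z_i\,ds .$$

Use the weights $e^{j\gamma t}$, $1\le j\le r+1$. Since $e^{t\Xi}$ is an isometry, the two Lipschitz constants are $O(1/\gamma)$ and $O(\delta')$. We first take $\gamma$ large and then $\delta'$ small.

The standard construction [24, Ch. 6] then gives an invariant $C^r$ graph $y=h(x)$, attracting at a rate which tends to infinity as $\delta'\to0$. The second equation and its derivatives up to order $r$ all carry the factor $\|Z_i\|_{C^{r+1}}/(\Lambda_i-r\gamma)$. Hence $\|h\|_{C^r}=O(\delta')$.

On the graph, the field is $\Xi x+X(x)$ plus a $C^r$-small term. Passing to the rotating frame shows that its time-one map is $C^r$-close to $e^\Xi\circ X^1$, where $X^1$ is the time-one map of $X$. The maps $\varrho\circ X^1$, $\varrho\in\Gamma$, form a compact family, and $\mathcal N$ is $r$-normally attracting for each of them. The persistence theorem therefore applies uniformly in $\Xi$. By local maximality, the resulting manifold is invariant under the flow, and under $\Gamma$ in the equivariant case. Finally, $\Pi$ takes $\Xi x$ to a constant vector, which is absorbed into $\varpi$. ∎

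### B. The normal form

For directions $p_1,\dots,p_N\in(0,\pi/2)$ and real numbers $\nu_1,\dots,\nu_N,\Omega$ with $\nu_1=\nu_2$, consider

$$\dot z_j=z_j\Big(\nu_j+\sum_{m}A(p_j,p_m)|z_m|^2-\beta(p_j)|z_j|^2\Big)+
\begin{cases}B(p_1,p_2)z_2^2\bar z_1,&j=1,\\ B(p_1,p_2)z_1^2\bar z_2+i\Omega z_2,&j=2,\\0,&j\ge3.\end{cases}\tag{5}$$

Put $I_j=|z_j|^2$, $\chi=2\arg(z_2/z_1)$, $P=B(p_1,p_2)e^{i\chi}$ and $Q=B(p_1,p_2)e^{-i\chi}$. Subscripts $\mathrm r,\mathrm i$ will denote real and imaginary parts. After a time change by the factor $2$, we get the amplitude system

$$\begin{aligned}
\dot I_j&=I_j\Big(\nu_j+\sum_ma(p_j,p_m)I_m-b(p_j)I_j+\delta_{j1}P_{\mathrm r}I_2+\delta_{j2}Q_{\mathrm r}I_1\Big),\\
\dot\chi&=\Omega+\sum_m\operatorname{Im}\big[A(p_2,p_m)-A(p_1,p_m)\big]I_m+(\beta_{\mathrm i}(p_1)+Q_{\mathrm i})I_1-(\beta_{\mathrm i}(p_2)+P_{\mathrm i})I_2 .
\end{aligned}\tag{6}$$

We consider it for $I_j>0$ and $\chi$ in a short interval. Suppose that (6) is good. By openness we may assume that the $p_j$ are distinct, and that the $\nu_j$ are distinct except for $\nu_1=\nu_2$. By Lemma 1(a), system (5) is $\Gamma$-good, where $\Gamma=\mathbb T^{N-1}$ rotates $z_1,z_2$ together and the other variables separately. We now transfer this property to (1).

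**Step 1. Choice of $l_1$.** For large $l_1$, another small perturbation gives $\sqrt{\kappa_c}\cos p_j=m_j/l_1$ with distinct positive integers $m_j$. Put

$$\zeta_m=\sqrt{\kappa_c-m^2/l_1^2},\qquad 0\le m<l_1\sqrt{\kappa_c}.$$

As functions of $l_1^{-2}$ these are linearly independent, since $\zeta_0$ is constant and the others have different branch points. Hence, outside a countable set of $l_1$, they are rationally independent and $l_1\sqrt{\kappa_c}\notin\mathbb Z$. Fix such an $l_1$.

**Step 2. Choice of $l_2$ and $\mu$.** By (H2), there are $\hat\mu$ and $x_j>0$ with

$$\hat\mu\operatorname{Re}\lambda_\mu+\tfrac12x_j^2\operatorname{Re}\lambda_{\kappa\kappa}=\nu_j .$$

For a small $\varsigma>0$, put $\varepsilon=\varsigma/l_2$ and $\mu=\varepsilon^2\hat\mu$. Kronecker's theorem gives a sequence $l_2\to\infty$ along which, modulo $1$,

$$l_2\zeta_{m_j}\to-\frac{\varsigma x_j}{2\zeta_{m_j}},\qquad l_2\zeta_m\to\tfrac12\quad\text{for all other }m .$$

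Let $m_j'$ be the integer nearest to $l_2\zeta_{m_j}$. The $j$th selected mode consists of the four vectors $(\pm m_j/l_1,\pm m_j'/l_2)$. Their squared length is $\kappa_j=\kappa_c+\varepsilon(x_j+o(1))$. Therefore $\lambda_j=\lambda(\kappa_j,\mu)$ satisfies

$$\varepsilon^{-2}\operatorname{Re}\lambda_j\to\nu_j,\qquad \varepsilon^{-1}\operatorname{Im}(\lambda_j-\lambda_m)\to(x_j-x_m)\operatorname{Im}\lambda_\kappa .\tag{7}$$

Replace $l_2$ by $l_2+s$, keeping the integers fixed. Since $x_1=x_2$,

$$l_2\operatorname{Im}(\lambda_2-\lambda_1)=-2s(\zeta_{m_2}^2-\zeta_{m_1}^2)\operatorname{Im}\lambda_\kappa+o(1)$$

uniformly for $|s|\le1$. The intermediate value theorem gives $s=o(1)$ such that $\operatorname{Im}(\lambda_2-\lambda_1)=\varepsilon^2\Omega$, and (7) is preserved.

Every unselected wave vector satisfies $\big||k|^2-\kappa_c\big|\ge c/l_2$, with $c>0$ independent of $\varsigma$. For those in the annulus, (H2) gives

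$$\varepsilon^{-2}\operatorname{Re}\lambda_k\le C-c'\varsigma^{-2}.\tag{8}$$

**Step 3. Reduction.** In (3) use the time $\varepsilon^2t$. Write $z_k=\varepsilon z_j/2$ on the $j$th selected mode, denote the other modes in the annulus by $\varepsilon y_1$, and put $w=\varepsilon^2y_2$.

The nonlinear terms in the equations for $z_j$ and $y_1$ are $O(1)$ in $C^{r+1}$. Those for $y_2$ are $O(\varepsilon^{-1})$. The decay rates are $\Lambda_1=c'\varsigma^{-2}-C$ and $\Lambda_2=c\varepsilon^{-2}$. Thus the last three conditions of Lemma 1(b) hold when $\varsigma$ is small and $l_2$ is then taken large. We use

$$\Xi=i\varepsilon^{-2}\operatorname{diag}(\operatorname{Im}\lambda_1,\operatorname{Im}\lambda_1,\operatorname{Im}\lambda_3,\dots,\operatorname{Im}\lambda_N).$$

It remains to identify the cubic terms at $y=0$. For large $l_2$, a relation among four selected wave vectors forces the corresponding relation among the $\zeta_m$. By rational independence, each mode occurs in it an even number of times. Hence the only monomials of type $zz\bar z$ in the $j$th equation are $z_j|z_m|^2$ and $z_m^2\bar z_j$.

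By (4), each ordered triple $(k_1,k_2;k_3)$ contributes one eighth of the bracket in (4). Fix $k$ in mode $j$.

- For $m\ne j$, the triples $(k,k';k')$ and $(k',k;k')$, with $k'$ in mode $m$, give $A(p_j,p_m)$. The triples $(k',-k';-k)$ give $B(p_j,p_m)$.
- For $m=j$ there are nine triples. With $p=p_j$ they give
$$\tfrac18\big[T_c(0)+2T_c(\pi)+2T_c(2p)+2T_c(\pi-2p)+2T_e(2p)\big]=A(p,p)-\beta(p).$$

By (7), the monomial $z_m^2\bar z_j$ with $m\ne j$ has frequency mismatch of order $\varepsilon^{-1}$, unless $\{j,m\}=\{1,2\}$. Cubic monomials not of type $zz\bar z$ have mismatch of order $\varepsilon^{-2}$. A cubic change of the selected variables, of size $O(\varepsilon)$, removes all these terms. What remains is $\Xi z$, the field (5), and an error tending to zero in $C^r$.

Lemma 1(b) now applies. Its inequalities can be made strict, so they also hold for nearby parameters. We have proved the following.

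**Proposition 1.** *Assume (H1) and (H2), and suppose that some system (6) with $\nu_1=\nu_2$ is good. For every large $l_1$ outside a countable set, there is a sequence $(l_2,\mu)\to(\infty,0)$ along which (1) is good, with $\mathcal N$ shrinking to the equilibrium. Each of these triples $(l_1,l_2,\mu)$ has a neighborhood in which (1) is good.*

## IV. Unfoldings of the Normal Form

### A. Lotka–Volterra systems with a rank-one interaction

We first look for a good system of the form

$$\dot I_j=I_j\Big(\nu_j-I_j+e_j\sum_mI_m\Big),\qquad I_j>0,\tag{9}$$

where $\nu_j$, $e_j$ and the dimension are free. For unrestricted Lotka–Volterra matrices, related realization results are due to Kozlov and Vakulenko [25]. The use of monomials as variables [26] and the scaling near a nilpotent point [27] are classical.

**Step 1. A quadratic system with circle symmetry.** Embed $M$ in $\mathbb R^d$, and put $\mathcal N=\{e^{i\theta}(1,x):x\in M\}\subset\mathbb C^{d+1}$. Extend $Y$ to an $S^1$-equivariant field near $\mathcal N$ with strong normal contraction. This field is $S^1$-good.

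Approximate it by a polynomial field and average over the circle. We obtain an $S^1$-good field whose monomials are $z^\alpha\bar z^{\alpha'}$ with $|\alpha|=|\alpha'|+1$.

Now replace the monomials $z^\alpha$, $|\alpha|\ge2$, by new variables $w_\alpha$, one at a time and in order of decreasing degree. At each stage write $z^\alpha=z^{\alpha''}z_j$ and add the equation

$$\dot w_\alpha=\Lambda(z^{\alpha''}z_j-w_\alpha).$$

Then $y=w_\alpha-z^\alpha$ satisfies $\dot y=-\Lambda y+O(1)$, so Lemma 1(b) applies for large $\Lambda$. The factor $z^{\alpha''}$ is itself replaced at a later stage, unless it is linear.

We end with an $S^1$-good system $\dot\xi=X_1\xi+X_2(\xi)$, where $X_1$ is linear and $X_2$ is quadratic. The generator $\Xi$ of the circle action is invertible, because $w_\alpha$ has weight $|\alpha|$.

**Step 2. A general Lotka–Volterra system.** In real coordinates write $2\Xi^{-1}X_2(\xi)=\sum_jw_j(v_j\cdot\xi)^2$ for finitely many vectors $v_j,w_j$. Differentiating along $\Xi\xi$ and using equivariance gives

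$$\sum_jw_j(v_j\cdot\xi)(v_j\cdot\Xi\xi)=X_2(\xi).\tag{10}$$

Append further pairs, with $v_j$ equal to $\delta$ times a coordinate vector and $w_j=O(\delta^{-1})$, so that $\sum_jw_jv_j^T=I$. This changes (10) by $O(\delta)$. Let $E$ have rows $v_j^T$ and let $E'$ have columns $w_j$, so that $E'E=I$. Consider

$$\dot x_j=(1+x_j)(\mathsf Ax)_j,\qquad \mathsf A=E(\Xi+\varepsilon X_1)E'-(I-EE').$$

This is a Lotka–Volterra system in the variables $1+x_j$. Put $x=\varepsilon(E\xi+y)$ with $E'y=0$, and use the time $\varepsilon t$. Then $\dot y=-y/\varepsilon+O(1)$, and at $y=0$

$$\dot\xi=\varepsilon^{-1}\Xi\xi+X_1\xi+X_2(\xi)+O(\delta)+O_\delta(\varepsilon).$$

Taking first $\delta$ and then $\varepsilon$ small, Lemma 1(b) gives a good system

$$\dot I_j=I_j\Big(\nu_j+\sum_m\alpha_{jm}I_m\Big),\qquad I_j>0.\tag{11}$$

**Step 3. A scalar equation.** We next find a real polynomial $\mathcal P$, of degree at least three, for which

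$$\mathcal P(d/dt)\,h=(h^2)'\tag{12}$$

is good. Take rationally independent $\omega_j>0$, one for each variable in (11), and put

$$\mathcal P(\lambda)=\mathcal Q(\lambda)\prod_j\big((\lambda-\varepsilon^2\nu_j)^2+\omega_j^2\big),$$

where all roots of $\mathcal Q$ have negative real part. At $\varepsilon=0$, let $R(s)=is/\mathcal P(is)$ and $c_j=i\omega_j/\mathcal P'(i\omega_j)$.

Write $h=\sum_j(z_j+\bar z_j)+\cdots$. The quadratic corrections are $R(2\omega_j)z_j^2$, $2R(\omega_j+\omega_m)z_jz_m$, $2R(\omega_j-\omega_m)z_j\bar z_m$ and their conjugates. There is no mean correction, since $R(0)=0$. The cubic normal form is therefore

$$\dot z_j=z_j\Big(i\omega_j+\varepsilon^2\nu_j+2c_jR(2\omega_j)|z_j|^2+4c_j\sum_{m\ne j}\big[R(\omega_j+\omega_m)+R(\omega_j-\omega_m)\big]|z_m|^2\Big).\tag{13}$$

The numbers $\omega_j$, $2\omega_j$, $\omega_j+\omega_m$ and $|\omega_j-\omega_m|$, with $j<m$ in the last two, are distinct. Call their set $\mathcal S$. The values $\mathcal Q(is)$, $s\in\mathcal S$, can approximate any prescribed nonzero numbers. Indeed, take

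$$\mathcal Q(\lambda)=\delta^{-3}\prod_{s\in\mathcal S}\big[(\lambda-is+\delta\gamma_s)(\lambda+is+\delta\bar\gamma_s)\big]^3,\qquad \operatorname{Re}\gamma_s>0 .$$

As $\delta\to0^+$, $\mathcal Q(is)$ tends to a fixed nonzero multiple of $\gamma_s^3$, and $\gamma_s^3$ is an arbitrary nonzero number.

Consequently the $c_j$ and the values of $R$ in (13) can be approximately prescribed, independently of each other. We make the following choices.

- The $c_j$ are nonzero and pairwise independent over $\mathbb R$.
- The values $R(\omega_j-\omega_m)$ are close to zero.
- The remaining values approximately solve $2\operatorname{Re}c_jR(2\omega_j)=\alpha_{jj}$ and
$$4\operatorname{Re}c_jR(\omega_j+\omega_m)=\alpha_{jm},\qquad 4\operatorname{Re}c_mR(\omega_j+\omega_m)=\alpha_{mj}.$$

Fix this $\mathcal Q$. After the normal form transformations, (12) has the form (3) with leading part (13). Scale $z$ by $\varepsilon$ and the stable variables by $\varepsilon^2$, and use the time $\varepsilon^2t$. The limiting equations for $|z_j|^2$ are close to twice (11). By Lemma 1(a) and (b), equation (12) is good for small $\varepsilon$. Rescaling $h$ makes $\mathcal P$ monic.

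**Step 4. The rank-one system.** Let $d=\deg\mathcal P$. In (9) take $d$ variables, and choose the $\nu_j$ so that $I_j=j$ is an equilibrium. With $x_j=I_j-j$ and $h=\sum_jx_j$, the system reads $\dot x_j=(j+x_j)(-x_j+e_jh)$. Its characteristic polynomial is

$$\prod_j(\lambda+j)\Big(1-\sum_j\frac{je_j}{\lambda+j}\Big).$$

By partial fractions, this defines an affine bijection from the vectors $(e_j)$ to the monic polynomials of degree $d$. Choose the polynomial $\mathcal P_\varepsilon(\lambda)=\varepsilon^d\mathcal P(\lambda/\varepsilon)$.

The functions $h,h',\dots,h^{(d-1)}$ are local coordinates, since their Jacobian is a unit triangular matrix times a Vandermonde matrix. In these coordinates

$$\mathcal P_\varepsilon(d/dt)h=\alpha h^2+\gamma hh'+\cdots,$$

with smooth dependence on $(e_j)$. The omitted terms are at least cubic, or quadratic with at least two derivatives in total.

The constant term of the characteristic polynomial vanishes exactly when $\sum e_j=1$. In that case $x_j=e_jh$ is a line of equilibria, so $\alpha=0$. It follows that $\alpha=O(\varepsilon^d)$.

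At $\varepsilon=0$, the characteristic polynomial at the point $I_j=j+e_jh$ of this line is

$$\lambda\prod_j(\lambda+I_j)\sum_j\frac{e_j}{\lambda+I_j}.$$

Its coefficient of $\lambda$ must equal $-\gamma h+O(h^2)$. Hence $\sum_je_j/j=0$ and $\gamma=d!\sum_je_j^2/j^2>0$.

The substitution $h=2\gamma^{-1}\varepsilon^{d-1}\tilde h(\varepsilon t)$ now gives (12), with an error $O(\varepsilon)$ in $C^r$ on compact sets. This proves the following.

**Proposition 2.** *Some system (9) is good.*

### B. A phase-locked pair near a fold

The kernel $a(p,q)$ is symmetric, whereas the matrix in (9) is not. We obtain the asymmetry from the resonant pair. Assume (H3) and (H4).

**Step 1. Choice of a direction.** Let $G(p)=\operatorname{Re}[T_c(p)+T_c(\pi-p)]=\sum_mG_m\cos2mp$. Then

$$a(p,q)=\tfrac12\sum_mG_m\cos2mp\cos2mq .$$

Up to a constant, $G$ equals $\operatorname{Re}(T_0+T_2)(\kappa_+)+\operatorname{Re}(T_0+T_2)(\kappa_-)$. This is a rational function of $\cos p$ which vanishes at infinity, and by (H3) it does not vanish at $\cos p=0$. It is therefore not a polynomial, so infinitely many $G_m$ are nonzero.

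Since (H4) is open in $p$, it holds at some $p_*\in(0,\pi/2)$ with two further properties:

- $G'(2p_*)\ne0$;
- $\partial_2a(\cdot,p_*)$ is not a multiple of $a(\cdot,p_*)$.

Each property excludes only finitely many points. For the second, compare two nonzero Fourier coefficients. Put $a_*=a(p_*,p_*)$, $\beta=\beta(p_*)$, $b=b(p_*)$, and define

$$A_\sigma(p,q)=A(p,q)-\Big(\frac1{a_*}+\frac{\sigma}{a_*^2}\Big)A(p,p_*)a(p_*,q),\qquad a_\sigma=\operatorname{Re}A_\sigma .$$

The kernel $a_\sigma$ is symmetric, and $A_0(\cdot,p_*)=0$. Let

$$U(q)=\partial_p\big[A_0(q,p)-A_0(p_*,p)\big]_{p=p_*}.$$

By the second property, the analytic function $U_{\mathrm r}$ is not identically zero. By the first, $a(q,p_*)<a_*$ on one side of $p_*$. We let $q\to p_*$ from that side. Then $U_{\mathrm r}(q)\ne0$, and $U/|U|$ has a limit $U^*$.

**Step 2. The limiting fold.** With $B,P,Q$ as in (H4) at $p_*$, consider

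$$J_*=\begin{pmatrix}-b&P_{\mathrm r}&-P_{\mathrm i}I_2\\ Q_{\mathrm r}&-b&Q_{\mathrm i}\\ \beta_{\mathrm i}+Q_{\mathrm i}&-\beta_{\mathrm i}-P_{\mathrm i}&-Q_{\mathrm r}-P_{\mathrm r}I_2\end{pmatrix}.$$

Direct expansion gives $\det J_*=W(\chi)+I_2W(-\chi)$. The adjugate $\hat J$ has the entries

$$\begin{aligned}
\hat J_{12}&=P_{\mathrm r}Q_{\mathrm r}+(|B|^2+\beta_{\mathrm i}P_{\mathrm i})I_2,&\hat J_{13}&=P_{\mathrm r}Q_{\mathrm i}-bP_{\mathrm i}I_2,\\
\hat J_{21}&=|B|^2+\beta_{\mathrm i}Q_{\mathrm i}+P_{\mathrm r}Q_{\mathrm r}I_2,&\hat J_{23}&=bQ_{\mathrm i}-P_{\mathrm i}Q_{\mathrm r}I_2 .
\end{aligned}$$

Hence

$$(\hat J_{12}-\hat J_{21})U^*_{\mathrm r}+(\hat J_{13}+\hat J_{23})U^*_{\mathrm i}=V(\chi)-I_2V(-\chi),\tag{14}$$

where $V(\chi)=U^*_{\mathrm r}(P_{\mathrm r}Q_{\mathrm r}-|B|^2-\beta_{\mathrm i}Q_{\mathrm i})+U^*_{\mathrm i}(P_{\mathrm r}+b)Q_{\mathrm i}$.

By (H4), $W$ changes sign at a point $\chi_0$ with $Q_{\mathrm r}>0$ and $W(-\chi_0)\ne0$. For $\chi$ on one side of $\chi_0$, the number $I_2^*=-W(\chi)/W(-\chi)$ is small and positive, and $\det J_*=0$ at $I_2=I_2^*$.

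We claim that (14) does not vanish identically along this arc. Otherwise

$$V(\chi)W(-\chi)+V(-\chi)W(\chi)\equiv0 .$$

Both $V$ and $W$ are real trigonometric polynomials of degree exactly two, since their coefficients of $e^{2i\chi}$ are $U^*|B|^2/4$ and $-\bar\beta|B|^2/4$. As $W(\chi)$ and $W(-\chi)$ are coprime, the identity forces $V=cW$ for a constant $c$. Substitution gives $c=0$, a contradiction.

Fix $\chi$ close to $\chi_0$ such that (14) is nonzero at $I_2^*$. The matrix $\operatorname{diag}(1,I_2^*,1)J_*$ has one zero eigenvalue, and the other two are close to $-b$ and $-Q_{\mathrm r}$. The minor of $J_*$ in rows and columns $1,3$ is $bQ_{\mathrm r}+O(I_2^*)\ne0$. So $\hat J=vw^T$ has rank one, and $v_2\ne0$.

**Step 3. A stable locked state.** In (6) take $p_1=p_*$ and $p_2=q$. Add $N_0$ identical modes of direction $p_*$, with total intensity $I_0$. We seek an equilibrium with $I_1=1$, with $I_2$ near $I_2^*$, and with the chosen $\chi$.

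The equilibrium equations determine the $\nu_j$ and $\Omega$. The constraint $\nu_1=\nu_2$ becomes

$$I_0\big[a_*-a(q,p_*)\big]=(b+Q_{\mathrm r})-(b+P_{\mathrm r})I_2+O(|q-p_*|).$$

The right side is positive and does not involve $I_0$. So this determines $I_0>0$, and $I_0\to\infty$ as $q\to p_*$.

Differences between the added modes have the eigenvalue $-bI_0/N_0<0$. The rest of the linearization is $\operatorname{diag}(I_0,1,I_2,1)\mathcal J$, where $\mathcal J$ is independent of $I_0$ and has first diagonal entry $a_*-b/N_0<0$. Let $J$ be the Schur complement of this entry. Taking this complement replaces $A$ by $A_\sigma$, where

$$\sigma=a_*^2\big[(a_*-b/N_0)^{-1}-a_*^{-1}\big]\ne0 .$$

We have $\sigma\to0$ as $N_0\to\infty$. Since $A_0(p_*,p_*)=0$, differentiating (6) shows that $J\to J_*$ as $(q,\sigma)\to(p_*,0)$.

For large $I_0$, one eigenvalue is asymptotic to $I_0(a_*-b/N_0)$. The other three are close to those of $\operatorname{diag}(1,I_2,1)J$, uniformly in $N_0$. Thus, for $(q,\sigma,I_2)$ near $(p_*,0,I_2^*)$, all eigenvalues have negative real part, except possibly one small real eigenvalue with the sign of $\det J$.

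The function $\det J$ is affine in $I_2$, with slope close to $W(-\chi)\ne0$. It therefore has a simple zero near $I_2^*$, and the locked state is exponentially stable on one side of it. At this zero, write the adjugate of $J$ again as $vw^T$, with $v,w$ close to the vectors of Step 2.

**Step 4. The induced interaction.** Add further modes with intensities $\varepsilon\tilde I_j$. Choose their parameters $\nu_j$ so that their growth rates at the locked state are $\varepsilon\tilde\nu_j$.

Write the deviation from the stable locked state as its linear static response to these modes, plus $\varepsilon y$. In the time $\varepsilon t$, the variable $y$ has decay rate of order $\varepsilon^{-1}$ and forcing $O(1)$. By Lemma 1(b), system (6) is good for small $\varepsilon$ provided that

$$\dot{\tilde I}_j=\tilde I_j\Big(\tilde\nu_j-b(p_j)\tilde I_j+\sum_mK(p_j,p_m)\tilde I_m\Big)\tag{15}$$

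is good. Here $K(p,p')=a_\sigma(p,p')-\rho(p)J^{-1}c(p')$, with

$$\rho(p)=\big(a_\sigma(p,p_*),\,a_\sigma(p,q),\,0\big),\qquad c(p)=\big(a_\sigma(p_*,p),\,a_\sigma(q,p),\,\operatorname{Im}[A_\sigma(q,p)-A_\sigma(p_*,p)]\big)^T.$$

Put $f(p)=\rho(p)v$ and $g(p)=w^Tc(p)$. As $I_2$ approaches the zero of $\det J$,

$$K(p,p')=K_0(p,p')-\frac{f(p)g(p')}{\det J}+o(1)\tag{16}$$

uniformly, where $K_0$ is continuous.

We show that $f$ has a simple zero at which $g\ne0$. For $p=p_*+s$, the definitions give

$$\begin{aligned}
f&=v_2U_{\mathrm r}\,s-\sigma\big[v_1+v_2+O(|q-p_*|)\big]+O(s^2+|\sigma s|),\\
g&=(w_2U_{\mathrm r}+w_3U_{\mathrm i})\,s-\sigma\big[w_1+w_2+O(|q-p_*|)\big]+O(s^2+|\sigma s|).
\end{aligned}$$

Fix $q$ and let $N_0\to\infty$. Since $v_2U_{\mathrm r}\ne0$, the function $f$ has a simple zero $p_0=p_*+O(\sigma)$. At this zero,

$$\frac{v_2U_{\mathrm r}}{\sigma}\,g(p_0)=(v_1w_2-v_2w_1)U_{\mathrm r}+(v_1+v_2)w_3U_{\mathrm i}+O(|U||q-p_*|)+o(1).$$

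Divide by $|U|$. Letting first $N_0\to\infty$ and then $q\to p_*$, the right side tends to the nonzero number (14). We can therefore fix $q$ and $N_0$ with $g(p_0)\ne0$ and $b(p_0)>0$.

Let $e_j$ be the coefficients of the good system in Proposition 2. Let $\det J\to0$ from the stable side, and choose directions $p_j\to p_0$ such that

$$f(p_j)=\frac{K_0(p_0,p_0)-b(p_0)e_j}{g(p_0)}\,\det J .$$

By (16), $K(p_j,p_m)\to b(p_0)e_j$. With the growth rates of Proposition 2, system (15) in the variables $b(p_0)\tilde I_j$ converges to (9), so it is eventually good. We obtain the following.

**Proposition 3.** *Under (H1)–(H4), some system (6) with $\nu_1=\nu_2$ is good.*

### C. The main theorem and a simple criterion

Propositions 1 and 3 together give our main result.

**Theorem 1.** *Assume (H1)–(H4). Let $Y$ be a smooth vector field on a closed manifold $M$, and let $r\ge2$ and $\eta>0$. For every sufficiently large $l_1$ outside a countable set, there is a sequence $(l_2,\mu)\to(\infty,0)$ along which (1) has a compact invariant $C^r$ manifold $\mathcal N$ with the following properties.*

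*(i) $\mathcal N$ attracts an open set of initial data exponentially, and it shrinks to the equilibrium along the sequence.*

*(ii) $\mathcal N$ is diffeomorphic to $M\times\mathbb T$ for a flat torus $\mathbb T$. After a constant rescaling of time, the flow on it is*

$$\dot\xi=Y(\xi)+R_1(\xi,\theta),\qquad \dot\theta=\varpi+R_2(\xi,\theta),\qquad \|(R_1,R_2)\|_{C^{r-1}}<\eta,$$

*with $\varpi$ constant.*

*Such a manifold also exists for all $(l_1,l_2,\mu)$ in a neighborhood of each of these triples.*

**Corollary 1.** *Assume (H1)–(H4), and let $m\ge1$. For a nonempty open set of $(l_1,l_2,\mu)$ containing arbitrarily small $\mu$, system (1) has a compact attracting set with positive topological entropy. Along every orbit in it, an $m$-dimensional space of perturbations grows at a uniform exponential rate.*

*Proof.* Let $Y$ be the suspension of a hyperbolic toral automorphism with $m$ unstable directions. A time-$T$ map of $(Y,\varpi)$ has a strictly invariant, uniformly expanded cone field of dimension $m$. Its derivative does not depend on $\varpi$. Hence the cone field persists for all small $\eta$, uniformly in $\varpi$ and $\mathbb T$. It gives a strong unstable foliation of $\mathcal N$, and the existence of such a foliation implies positive entropy [28]. ∎

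The hypotheses are easy to check where a homogeneous Hopf bifurcation turns into a wave bifurcation. Suppose that

**(L1)** (H1) and (H2) hold with $\kappa_c=0$, and $\operatorname{Re}\lambda_\kappa=0$, $\partial_{d_1}\operatorname{Re}\lambda_\kappa\ne0$ there, where $d_1$ is one of the diffusion rates.

**(L2)** The first Lyapunov coefficient $c_1=\frac12(T_3+T_2(0)+2T_0(0))$ of the kinetics satisfies $\operatorname{Re}c_1<0$ and $|\operatorname{Im}c_1|>\frac4{31}|c_1|$. Moreover, $\operatorname{Re}(T_0+T_2)(0)\ne0$.

Solve $\operatorname{Re}\lambda=\operatorname{Re}\lambda_\kappa=0$ for $(\kappa_c,\mu)$ as functions of $d_1$. Since $\lambda(0,\mu)$ does not depend on $d_1$, we get $\mu'=0$ and $\kappa_c'=-\partial_{d_1}\operatorname{Re}\lambda_\kappa/\operatorname{Re}\lambda_{\kappa\kappa}\ne0$. Thus $\kappa_c>0$ on one side. Conditions (H1)–(H3) hold there, by continuity and the concavity of $\operatorname{Re}\lambda$.

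It is enough to check (H4) in the limit $\kappa_c=0$. There $T_c=T_e=2c_1$, so $A=2c_1$, $\beta=-c_1/4$ and $B=-4\beta$. Hence $a<0<b$, and

$$W(\chi)=4|\beta|^2\big[b(1-4\cos\chi)(4+\cos\chi)+4\beta_{\mathrm i}\sin\chi\,(4-\cos\chi)\big].$$

The even part vanishes only for $\cos\chi\in\{\frac14,-4\}$, and the odd part only for $\cos\chi\in\{\pm1,4\}$. So $W(\chi)$ and $W(-\chi)$ have no common zero.

At the two ends of the arc $Q_{\mathrm r}>0$, we have $\beta_{\mathrm i}\sin\chi=-b\cos\chi$ and $\cos\chi=\pm\beta_{\mathrm i}/|\beta|$. There $W=4|\beta|^2b\,(4-31\cos\chi)$, and the two values have opposite signs by (L2). This gives the following criterion.

**Theorem 2.** *Suppose that (L1) and (L2) hold at $d_1=d_1^*$. Then (H1)–(H4) hold, after a shift of $\mu$, for all $d_1$ in an open interval with endpoint $d_1^*$. The interval lies on the side where $\operatorname{Re}\lambda_\kappa(0,0)>0$.*

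**Remark 1.** Hutchinson's equation $\dot x=-(1+x)\,x(t-\tau)$ satisfies (L2) at $\tau=\pi/2$. Here $\omega=1$, $\psi=(1+i\pi/2)^{-1}$, $F_2(\phi,\phi)=2i$, $F_2(\phi,\bar\phi)=0$ and $\Theta(2i,0)=2i-1$. Hence $T_0=T_3=0$ and

$$c_1=\tfrac12T_2(0)=\frac{1-3i}{5(1+i\pi/2)}.$$

This is a positive multiple of $-(3\pi-2)-i(\pi+6)$.

## V. Application to a Stage-Structured Epidemic Model

The first model of [1], with some letters renamed, is

$$\begin{aligned}
\partial_tS&=d_1\Delta S+\alpha y-dS-\alpha e^{-d\tau_0}y(t-\tau_0)-\sigma S(t-\tau)I+\gamma I,\\
\partial_tI&=d_2\Delta I+\sigma S(t-\tau)I-(d+\gamma)I,\\
\partial_ty&=d_3\Delta y+\alpha e^{-d\tau_0}y(t-\tau_0)-cy^2 .
\end{aligned}\tag{17}$$

Its basic reproduction ratio is $R_0=\sigma\alpha^2e^{-d\tau_0}(1-e^{-d\tau_0})/(dc(d+\gamma))$. For $R_0>1$ there is a positive equilibrium $(S^*,I^*,y^*)$, with $\sigma I^*=(d+\gamma)(R_0-1)$. We take $\tau$ as the bifurcation parameter and assume

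$$\epsilon:=\frac{d}{\sigma I^*}\le\frac12,$$

which holds whenever $R_0\ge3$. Choose the time unit so that $\sigma I^*=1$.

### A. Existence of the wave bifurcation

The characteristic factor of the $y$-equation is $\lambda+d_3\kappa+\alpha e^{-d\tau_0}(2-e^{-\lambda\tau_0})$. It has no zero with $\operatorname{Re}\lambda\ge0$. Put $z=d_2\kappa$ and $\rho=d_1/d_2$. The other factor is

$$(\lambda+z)(\lambda+\epsilon+\rho z)+e^{-\lambda\tau}(\lambda+\epsilon+z).$$

For $\operatorname{Re}\lambda\ge0$, it vanishes exactly when

$$-e^{-\lambda\tau}-\lambda=z\Big[\rho+\frac{(1-\rho)\epsilon}{\lambda+z+\epsilon}\Big].\tag{18}$$

Take $\tau=\pi/2$ and

$$\rho=\rho_*:=\frac{\epsilon(\pi-2\epsilon)}{2+\pi\epsilon}.$$

Then $(1-\rho)\epsilon/(\rho+\epsilon^2)=2/\pi$, and $\epsilon^2\le\rho<1$ because $\epsilon\le\frac12$. At $z=0$ the only roots in the closed right half-plane are the simple roots $\pm i$, and $\operatorname{Re}\lambda_\tau>0$. Differentiating (18) gives

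$$\lambda_z=-\frac{\rho+(1-\rho)\epsilon/(\epsilon+i)}{1+i\pi/2}.$$

At $\rho_*$ this equals $i(1-\rho)\epsilon/(1+\epsilon^2)$, and $\partial_\rho\operatorname{Re}\lambda_z<0$.

Suppose that $\lambda=i\omega$, $\omega\ge0$, solves (18) for some $z>0$. The right side has positive real part. Hence $\omega=1+x$ with $x>0$ and $\sin(\pi x/2)>0$. Compare the ratio $-\operatorname{Im}/\operatorname{Re}$ on the two sides. On the left it is

$$\frac{x}{\sin(\pi x/2)}+\tan\frac{\pi x}4>\frac2\pi+\tan\frac{\pi x}4>\frac2\pi .$$

On the right it is at most

$$\frac{(1-\rho)\epsilon\omega}{\rho\omega^2+\epsilon^2}\le\frac2\pi,$$

because this function decreases for $\omega\ge1$ when $\rho\ge\epsilon^2$. So there is no imaginary root for $z>0$. All roots are stable for large $z$, hence for every $z>0$.

It follows that $\operatorname{Re}\lambda_{zz}(0)\le0$. If it were zero, (18) would hold up to $O(z^3)$ at $\lambda=i(1+x)$, with $x$ positive and of order $z$. The two ratios would then differ by $O(z^2)$. But they differ by at least $\tan(\pi x/4)$. Hence $\operatorname{Re}\lambda_{zz}(0)<0$, and (L1) holds.

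### B. Normal form coefficients and attractors

For homogeneous solutions, the set $y=y^*$, $S+I=S^*+I^*$ is invariant and contains the critical eigenspace. On it, $\dot I=\sigma I\,(I^*-I(t-\tau))$, which is Hutchinson's equation. So $c_1$ is a positive multiple of the number in Remark 1.

The nonlinearity is quadratic, so $T_3=0$. The eigenfunction satisfies $\phi_y=0$ and $\phi_S(-\tau)=i\phi_I(0)$, so $F_2(\phi,\bar\phi)=0$ and $T_0=0$. Thus $\operatorname{Re}T_2(0)=2\operatorname{Re}c_1\ne0$, and (L2) holds. By Theorem 2 we have the following result.

**Theorem 3.** *Suppose that $(d+\gamma)(R_0-1)\ge2d$, and let $d_2,d_3>0$. For all $d_1/d_2$ in some interval $(\rho_*-\delta,\rho_*)$, system (17) satisfies (H1)–(H4) at a delay $\tau_c$ near $\pi/(2\sigma I^*)$. Theorem 1 and Corollary 1 therefore hold near its endemic equilibrium, with $\mu=\tau-\tau_c$.*

**Remark 2.** The kinetic constants used for the simulations in [1] give $R_0\approx5.85$ and $\epsilon\approx0.172$. For them, Theorem 3 applies when $d_2/d_1$ is slightly larger than $1/\rho_*\approx5.3$.

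## VI. Application to a Delayed Predator-Prey Model

The second model of [1] is

$$\begin{aligned}
\partial_tu_1&=d_1\Delta u_1+u_1\big[r_1-a_{11}u_1(t-\tau)-a_{12}u_2\big],\\
\partial_tu_2&=d_2\Delta u_2+u_2\big[-r_2+a_{21}u_1-a_{22}u_2\big].
\end{aligned}\tag{19}$$

### A. Existence of the wave bifurcation

Let $h(z)=(z-\pi/2)/(1+z^2)$, and fix $m$ so large that $h'<0<h''$ on $[m,\infty)$. For small $\epsilon>0$ take

$$a_{11}=d_2=1,\quad a_{22}=r_2=m,\quad a_{21}=2m,\quad a_{12}=\frac{\epsilon}{2m},\quad r_1=1+a_{12}.$$

Put $d_1=\epsilon\delta$ and $\tau=\pi/2+\epsilon s$, with $(s,\delta)$ near $(h(m),-h'(m))$. The positive equilibrium is $(1,1)$. For $\operatorname{Re}\lambda\ge0$, the characteristic equation is

$$\lambda+d_1\kappa+e^{-\lambda\tau}+\frac{\epsilon}{\lambda+m+\kappa}=0 .$$

For $K\ge0$, the equation $\lambda+K+e^{-\lambda\pi/2}=0$ has a root in the closed right half-plane only if $K=0$ and $\lambda=\pm i$. So for small $\epsilon$ it is enough to consider small $d_1\kappa$ and the simple root near $i$. That root satisfies

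$$(1+i\pi/2)(\lambda-i)=\epsilon\Big[s-\delta\kappa-\frac1{i+m+\kappa}\Big]+O\big((\epsilon+d_1\kappa)^2\big).\tag{20}$$

Its real part is negative for $\kappa\ge\kappa_0$, with $\kappa_0$ independent of $\epsilon$. On $[0,\kappa_0]$,

$$\epsilon^{-1}(1+\pi^2/4)\operatorname{Re}\lambda\longrightarrow s-\delta\kappa-h(m+\kappa)$$

together with all derivatives in $(\kappa,s,\delta)$.

The implicit function theorem gives $(s,\delta)$ with $\operatorname{Re}\lambda=\operatorname{Re}\lambda_\kappa=0$ at $\kappa=0$. The limit is strictly concave in $\kappa$, so $\operatorname{Re}\lambda_{\kappa\kappa}<0$, and $\operatorname{Re}\lambda<0$ for $\kappa>0$. It also gives $\operatorname{Re}\lambda_\tau>0$ and $\partial_{d_1}\operatorname{Re}\lambda_\kappa<0$. Finally, $\lambda_\kappa\ne0$ by (20), since $(m+i)^{-2}$ is not real. Thus (L1) holds.

### B. Normal form coefficients and attractors

Again $T_3=0$. On the critical eigenfunction, the linearized per capita growth rate of species $j$ is $i\omega\phi_j(0)$. Therefore

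$$F_2(\phi,\bar\phi)_j=2\operatorname{Re}\big(i\omega|\phi_j(0)|^2\big)=0,$$

and $T_0=0$. As $\epsilon\to0$, the prey equation decouples and becomes Hutchinson's equation, while the predator direction stays stable. So $c_1$ tends to the value in Remark 1, and (L2) holds for small $\epsilon$. Theorem 2 and the openness of the hypotheses give the following.

**Theorem 4.** *For a nonempty open set of positive coefficients $(r_i,a_{ij},d_i)$, system (19) satisfies (H1)–(H4) at some delay $\tau_c$. For each fixed choice in this set, Theorem 1 and Corollary 1 hold near the coexistence equilibrium, with $\mu=\tau-\tau_c$.*

## VII. Concluding Remarks

Two nonresonant Hopf modes lead to a finite list of unfoldings. We have shown that near a wave bifurcation on rectangles there is, under (H1)–(H4), no bound on the complexity of the attractors. One system, with fixed kinetics and fixed diffusion rates, approximately carries every flow on a closed manifold as the side lengths and one parameter change. This holds for both models of [1], which therefore have attracting chaos with any prescribed number of expanding directions.

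The result has limits. The parameter sets are open, but we have no useful lower bound on their size, and the rectangles may be very large. The target flow is realized approximately and together with a torus of phases. The proof also uses the circle of critical wave vectors, so it needs two space dimensions and does not certify the particular attractor computed on an interval in [1]. Whether a fixed system with constant coefficients can be universal on intervals is left open.
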